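\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tGa}{\widetilde\Gamma}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nd}{\mathrm{nd}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
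\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\dlog}{dlog}

\title{Semistable sheaves on abelian surfaces:\\ essential skeletons and tropical spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross, Ulirsch, and Zakharov identified the skeleton of the moduli space of semistable vector bundles on a Tate curve with a tropical moduli space. On abelian surfaces the analogous result is known for sheaves of discriminant zero. We treat sheaves of any rank and any discriminant $2n>0$. On a totally degenerate abelian surface that is not simple, tropicalization identifies the essential skeleton of the moduli space with a space of tropical curves with line bundles. This space is a $\CP^{n-1}$-bundle over a real four-dimensional torus. By deformation, the description of the skeleton extends to every maximally degenerating algebraic family of complex abelian surfaces.
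\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a Tate curve. Gross, Ulirsch, and Zakharov \cite[Theorem D]{GUZ} proved that tropicalization identifies the skeleton of the moduli space of semistable vector bundles on $X$ with a moduli space of tropical vector bundles on a circle. Their theorem has been extended to semi-homogeneous vector bundles on totally degenerate abelian varieties \cite{GKUW} and to principal bundles on a Tate curve \cite{GKUZ}. In all these cases the bundles are projectively flat. The moduli space is then a finite quotient of an abelian variety, from which it inherits its skeleton.

In this article we remove projective flatness in dimension two. Throughout, $K$ is an algebraically closed field, complete for a non-trivial non-Archimedean valuation of residue characteristic zero, and $A$ is a totally degenerate abelian surface over $K$. Fix a Chern character $v=(r,\xi,\chi)$ with $r>0$, not necessarily primitive. Write $\mc M_v(A)$ for the moduli space of sheaves with Chern character $v$ that are semistable for a $v$-generic polarization. It is empty if the discriminant $v^2=\xi^2-2r\chi$ is negative, and $v^2=0$ is the semi-homogeneous case. So we assume
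\[
v^2=2n>0 .
\]
Then $\mc M_v(A)$ is an irreducible projective variety of dimension $2n+2$ with canonical singularities. Its stable locus is dense and carries Mukai's symplectic form, whose top power $\omega$ trivializes the canonical bundle \cite{Muk,Yos01,KLS,PR}. The \emph{essential skeleton} $\Sk(\mc M_v(A))$ is the subset of $\mc M_v(A)^{\an}$ on which the norm of $\omega$ is maximal \cite{KS,MN,Tem}.

\subsection*{Tropical spectral data}
Let $B$ be a tropical abelian surface with a polarization $c$ of self-intersection $2n$. Given a tropical curve $\Gamma\subset B$ of class $c$, let $\tGa$ be the metric graph obtained by replacing each edge of weight $k$ by $k$ parallel edges. A \emph{tropical spectral datum} of degree $d$ is a pair $(\Gamma,L)$ with $L\in\Pic_d(\tGa)$, taken up to permutations of parallel edges. These pairs form a compact space $\mc M^{\trop}_{c,d}(B)$.

\begin{maintheorem}\label{thmA}
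The space $\mc M^{\trop}_{c,d}(B)$ is a fiber bundle over a real four-dimensional torus, with fiber homeomorphic to $\CP^{n-1}$.
\end{maintheorem}

\subsection*{The process of tropicalization}
Suppose that
\begin{equation}\label{hyp}\tag{$*$}
v^2=D^2\quad\text{for some }D\in\NS(A)_\QQ .
\end{equation}
This holds for every $v$ if $A$ is not simple, since $\NS(A)_\QQ$ then contains a hyperbolic plane. It holds for every $A$ if $\chi=0$. Under \eqref{hyp}, a Fourier--Mukai transform turns a general sheaf in $\mc M_v(A)$ into a possibly twisted line bundle on a curve of class $c$ in an abelian surface $S$ isogenous to $A$. Let $B$ be the tropicalization of $S$. On the locus $\mc M_v(A)^{\nd}\subset\mc M_v(A)^{\an}$ where this curve is non-degenerate (Definition~\ref{def_nd}), we tropicalize both the curve and the line bundle.

\begin{maintheorem}\label{thmB}
Assume \eqref{hyp}. The locus $\mc M_v(A)^{\nd}$ contains the essential skeleton. The tropicalization map $\mc M_v(A)^{\nd}\to\mc M^{\trop}_{c,d}(B)$ is continuous and restricts to a homeomorphism
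\[
\trop\colon\Sk\big(\mc M_v(A)\big)\xrightarrow{\ \sim\ }\mc M^{\trop}_{c,d}(B).
\]
\end{maintheorem}

On a product of two Tate curves, the curve $\Gamma$ is obtained by applying \cite[Theorem D]{GUZ} fiber by fiber; see Example~\ref{ex_product}.

\subsection*{The case of an arbitrary abelian surface}
If \eqref{hyp} fails, this construction of spectral curves is not available. Nevertheless the skeleton has the same description. We say that $A$ is an \emph{algebraic degeneration} if $K$ is the completed algebraic closure of $\CC(\!(t)\!)$ and $A$ comes from an abelian scheme over a punctured complex algebraic curve with local parameter $t$.

\begin{maintheorem}\label{thmC}
Let $A$ be an algebraic degeneration and let $v$ be any Chern character with $r>0$ and $v^2=2n>0$. Then $(A,v)$ deforms to a pair $(A_0,v)$ such that $A_0$ is not simple, has the same tropicalization as $A$, and
\[
\Sk\big(\mc M_v(A)\big)\cong\Sk\big(\mc M_v(A_0)\big).
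\]
In particular, $\Sk(\mc M_v(A))$ is homeomorphic to a space $\mc M^{\trop}_{c,d}(B)$, and hence to a $\CP^{n-1}$-bundle over a four-dimensional torus.
\end{maintheorem}

\subsection*{Further discussion and remarks}
Kontsevich and Soibelman predicted that the skeleton of a maximally degenerate hyperk\"ahler manifold is a complex projective space. This is known in rational cohomology \cite{KLSV}. Brown and Mazzon \cite{BM} proved it for Hilbert schemes of K3 surfaces and for generalized Kummer varieties, and their results give the homeomorphism type in Theorem~\ref{thmC} when $r=1$. A logarithmic treatment of generalized Kummer varieties is given in \cite{KH}. For general $v$, the space $\mc M_v(A)$ is not birational to a moduli space of rank one sheaves.

Several of our tools are borrowed. The comparison of a relative Jacobian with a symmetric power of the surface is Beauville's \cite{Bea}. Tropical curves with phases appear in \cite{Mik}. Our use of areas as coordinates goes back to Minkowski and Alexandrov, and follows the description of Harnack curves in \cite{KO}.

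Our results have two limitations. Unlike the map in \cite{GUZ}, our tropicalization map is not defined on the whole analytic moduli space. Moreover, when \eqref{hyp} fails we only treat algebraic degenerations, and the homeomorphism comes from a deformation and not from tropicalizing individual sheaves.

\section{Tropical spectral data}

\subsection{Tropical curves}
Let $M$ and $N$ be dual lattices of rank two, let $\Lambda\subset N_\RR$ be a lattice, and put $B=N_\RR/\Lambda$. A \emph{polarization} is a homomorphism $c\colon\Lambda\to M$ for which $\langle c(\lambda),\lambda'\rangle$ is symmetric and positive definite. Put $n=[M:c(\Lambda)]$. Two points of $M$ are \emph{congruent} if their difference lies in $c(\Lambda)$.

A \emph{height function} is a function $h\colon M\to\RR$ such that
\[
h(m+c(\lambda))=h(m)+\langle m,\lambda\rangle+\rho(\lambda)
\]
for some function $\rho$ on $\Lambda$. Then $\rho(\lambda)-\frac12\langle c(\lambda),\lambda\rangle$ is linear, so $h$ grows quadratically. Consider the regions
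\[
R_m(h)=\{x\in N_\RR\mid h(m)+\langle m,x\rangle\le h(m')+\langle m',x\rangle\text{ for all }m'\}.
\]
The lower convex hull of $h$ induces a $c(\Lambda)$-periodic subdivision $\mc P_h$ of $M_\RR$ into lattice polygons, dual to the decomposition into regions. The area of $R_m(h)$ is positive exactly when $m$ is a vertex of $\mc P_h$. We call the one-dimensional cells of $\mc P_h$ its \emph{sides}. Since strict inequalities persist under perturbation,
\begin{equation}\label{refine}
\mc P_{h'}\text{ refines }\mc P_h\text{ whenever $h'$ is close to $h$.}
\end{equation}

We call $h$ \emph{convex} if it agrees with its convex hull on $M$. The boundaries of the regions descend to a weighted graph $\Gamma\subset B$, a \emph{tropical curve of class $c$} \cite{MZ}. The weight of an edge is the lattice length of the dual side. The space $\mc D^{\trop}$ of these curves is the space of convex height functions, modulo additive constants and translations of the argument by $M$. For fixed $\rho$, the convex height functions modulo constants form a compact polytope $\Delta$. Hence $\mc D^{\trop}$ is compact.

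The vertices of the graph $\tGa$ correspond to the polygons of $\mc P_h$, and its edges to the primitive lattice segments contained in sides, both modulo $c(\Lambda)$. Each edge has the lattice length of the edge of $\Gamma$ below it. Let $W_\Gamma$ be the product of symmetric groups that permutes parallel edges.

\subsection{Line bundles and phases}
Let $\mu$ be the real divisor of degree one on $\tGa$ with coefficient $\area(P)/n$ at the vertex $P$. For a divisor $D$ of degree $d$, there is a piecewise linear function $F$ with real slopes and $\divi(F)=d\mu-D$, unique up to a constant. Its slope along an oriented edge $\epsilon$ is constant modulo $\ZZ$. We call this class $\theta_\epsilon\in\RR/\ZZ$ the \emph{phase} of $D$ along $\epsilon$.

\begin{lemma}\label{lem_phases}
Taking phases identifies $\Pic_d(\tGa)$ with the set of $\RR/\ZZ$-valued $1$-chains whose outgoing values at each vertex $P$ add up to $d\area(P)/n$.
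\end{lemma}

\begin{proof}
Two divisors have the same phases if and only if their functions $F$ differ by a function with integer slopes. Conversely, given $\theta$, choose $F$ vanishing at all vertices with slopes in $\theta_\epsilon+\ZZ$ along $\epsilon$. Then $d\mu-\divi(F)$ has integer coefficients.
\end{proof}

Orient $M_\RR$, and identify the outgoing edges at $P$ with the positively oriented primitive segments of $\partial P$. Let $\Theta_d$ be the set of $c(\Lambda)$-invariant functions $\theta\colon M\times M\to\RR/\ZZ$ with $\theta(m,m)=0$ and
\[
\theta(m_0,m_1)+\theta(m_1,m_2)+\theta(m_2,m_0)=\tfrac{d}{2n}\det(m_1-m_0,m_2-m_0).
\]
One such function is given by parallel transport in a circle bundle on $M_\RR/c(\Lambda)$ of constant curvature and degree $\pm d$, trivialized at the lattice points. Any two differ by $\delta\ell(m,m')=\ell(m')-\ell(m)$, where $\ell\colon M\to\RR/\ZZ$ is \emph{quasi-periodic}: the difference $\ell(m+c(\lambda))-\ell(m)$ does not depend on $m$. So $\Theta_d$ is a torsor under a real torus of dimension $n+1$.

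The phases of a class in $\Pic_0(\tGa)$ form a periodic cocycle on a subdivision of the plane, so they are of the form $\delta\ell$. Therefore restriction to the segments in the sides defines a surjection $\Theta_d\to\Pic_d(\tGa)$.

\begin{definition}
The space $\mc M^{\trop}_{c,d}(B)$ is the set of pairs $(\Gamma,L)$ with $\Gamma\in\mc D^{\trop}$ and $L\in\Pic_d(\tGa)/W_\Gamma$. It carries the quotient topology from the space of pairs $(h,\theta)$ with $h$ convex and $\theta\in\Theta_d$.
\end{definition}

A point thus records $\Gamma$ and the multiset of phases on each side. By \eqref{refine} the equivalence relation is closed, so $\mc M^{\trop}_{c,d}(B)$ is compact and Hausdorff. Since $\Theta_d$ is compact, the classes of $(h_i,\theta_i)$ converge to that of $(h,\theta)$ as soon as $h_i\to h$ and the multisets of phases on each side of $\mc P_h$ converge.

\subsection{The topology of the moduli space}
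The following is a discrete Monge--Amp\`ere problem of a classical kind.

\begin{lemma}\label{lem_area}
\begin{enumerate}[(i)]
\item The map $h\mapsto(\area R_m(h))_{m\in M/c(\Lambda)}$ is a homeomorphism from $\Delta$ to the simplex of non-negative vectors with sum $\area(B)$.
\item Let $P$ be a lattice polygon. Given boundary values that are convex on each side, and numbers $A_m\ge0$ for the interior lattice points, there is a unique convex function $h$ on $P\cap M$ with these boundary values and with $\area R_m(h)=A_m$. It depends continuously on the data.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ and $h'$ have the same data. The function $h-h'$ is convex on each polygon of $\mc P_{h'}$, so it attains its maximum at a vertex $m$ of $\mc P_{h'}$. Then $R_m(h)\subset R_m(h')$. Unless $m$ is a boundary point in (ii), the two regions have equal positive area, so they are equal. Evaluating at a point of $R_m(h')\cap R_{m'}(h')$ shows that the maximum is also attained at each adjacent vertex $m'$. In (ii) we eventually reach the boundary, so $h\le h'$, and $h=h'$ by symmetry. In (i) the two subdivisions have the same vertices and $h-h'$ is constant on them, so $h-h'$ is constant.

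For existence, let areas $A_m$ be prescribed. In (i), choose a class $m_0$ with $A_{m_0}>0$, fix the values of $h$ on it, and treat these as boundary values. The convex functions with the given boundary values and with $\area R_m\le A_m$ at all other points form a compact set. Indeed, in (ii) the total area tends to infinity as $\min h\to-\infty$. This set contains the convex hull of the boundary values. Choose $h$ in it for which the sum of the values, over a set of representatives in (i), is minimal. If $\area R_m<A_m$ at a non-boundary point, we can lower $h$ slightly at $m$, on its whole class in (i), and take the convex hull. This keeps the boundary values and does not increase the other areas, a contradiction. So all areas are as prescribed. In both cases we have a proper continuous bijection, hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Send $(h,\theta)$ to $\rho$ together with the class of $\theta$ modulo the $\delta\ell$ with $\ell$ periodic. These data range over the product of a plane and a $2$-torus, on which $M$ acts by translations, with quotient a $4$-torus. The map descends to $\mc M^{\trop}_{c,d}(B)$, because equivalent functions $\theta$ differ by some $\delta\ell$ with $\ell$ vanishing at all vertices. Adding linear functions to $h$ and to $\ell$ defines an action of $N_\RR\times N_\RR$ that is transitive and locally free on the $4$-torus. So the map is a fiber bundle. Its fiber $\mc F$ consists of the classes of $(h,\theta_0+\delta\ell)$, where $\theta_0$ is fixed, $h\in\Delta$, and $\ell$ is periodic. As the quotient of a compact semialgebraic set by a closed semialgebraic equivalence relation, $\mc F$ is a compact polyhedron \cite{Bru}.

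Define
\[
\Psi\colon\mc F\longrightarrow\CP^{n-1},\qquad (h,\ell)\longmapsto\big[\area(R_m(h))\exp(2\pi i\ell(m))\big]_{m\in M/c(\Lambda)} .
\]
By Lemma~\ref{lem_area}(i), this map is surjective, and its value determines exactly $h$ and, up to a constant, the values of $\ell$ at the vertices of $\mc P_h$. What remains free is, on each side of length $k$, a multiset of $k$ phases with prescribed sum. Such multisets form a $(k-1)$-simplex, the alcove of $\mathrm{SU}(k)$. So the fibers of $\Psi$ are products of simplices, and $\Psi$ is cell-like.

We now show that $\mc F$ is a manifold. Fix $p=(h_0,\ell_0)\in\mc F$. Let $U$ be the open set on which $\mc P_h$ refines $\mc P_{h_0}$, and let $I\subset M/c(\Lambda)$ be the set of interior lattice points of the polygons of $\mc P_{h_0}$. Identify $\RR\times\RR/\ZZ$ with $\CC^*$, and normalize $(h,\ell)$ to vanish at one vertex of $\mc P_{h_0}$. To a point of $U$ we attach:
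\begin{itemize}
\item the values of $(h,\ell)$ at the vertices of $\mc P_{h_0}$;
\item for each side of $\mc P_{h_0}$, of length $k$, the point of $\Sym^k\CC^*$ given by the increments of $h$ and the phases along its segments;
\item the numbers $\area(R_m(h))\exp(2\pi i\ell(m))$ for $m\in I$.
\end{itemize}
The first item prescribes the product of each multiset in the second. Since the product map $\Sym^k\CC^*\to\CC^*$ is a $\CC^{k-1}$-bundle, this defines a map $\Psi_p$ from $U$ to a manifold of real dimension $2n-2$.

By Lemma~\ref{lem_area}(ii), each point of this manifold determines, continuously, a height function that is convex on every polygon of $\mc P_{h_0}$. It follows from \eqref{refine} that $\Psi_p$ has open image, and it is proper over this image. Its fibers are products of simplices, one for each side of $\mc P_h$ not contained in a side of $\mc P_{h_0}$. In particular, the fiber through $p$ is $\{p\}$. By Smale's theorem \cite{Sma}, the map $\Psi_p$ is a weak homotopy equivalence over each open subset of its image. Applying this to small punctured balls, we see that the link of $p$ is homotopy equivalent to $S^{2n-3}$.

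So $\mc F$ is a polyhedral homology manifold, with simply connected links if $n\ge3$. Such a polyhedron is a topological manifold by the theorem of Cannon, Edwards, and Freedman \cite[Section 10.4]{Dav}. Finally, a cell-like map between closed manifolds of the same even dimension is a limit of homeomorphisms. This is classical for surfaces and is proved in \cite{Qui,Sie} in higher dimensions. Hence $\mc F\cong\CP^{n-1}$.
\end{proof}

\section{Sheaves and spectral curves}\label{sec_spectral}

This section collects known results. They are proved over $\CC$ in the references and hold over $K$ by the Lefschetz principle.

\subsection{Relative Jacobians}
Let $S$ be an abelian surface with an ample class $c$, where $c^2=2n$, and put $g=n+1$. The curves of class $c$ have arithmetic genus $g$. They are parametrized by a $\mathbb P^{n-1}$-bundle $\mc D$ over $\Pic^c(S)$, which has dimension $g$. The general curve is smooth, unless $S$ is a product and the curve is the union of a section and $n$ fibers \cite[Section 10.1]{BL}. In both cases the general curve is of compact type. Let $\mc D^\circ\subset\mc D$ be the open set of curves of this general form.

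Fix a non-zero $2$-form $\sigma_S$ on $S$. It identifies the tangent space $H^0(C,N_{C/S})$ of $\mc D$ at $C$ with $H^0(C,\omega_C)$, the space of invariant differentials on the Jacobian of $C$. So every torsor $\mc J\to\mc D^\circ$ under the relative Jacobian has a canonical volume form. In invertible local coordinates $x_1,\dots,x_g$ on $\mc D^\circ$ it is
\begin{equation}\label{volform}
\omega_{\mc J}=\dlog x_1\wedge\dots\wedge\dlog x_g\wedge\eta_1\wedge\dots\wedge\eta_g,
\end{equation}
where $\eta_j$ corresponds to $x_j\,\partial/\partial x_j$. It is invariant under translation by local sections.

Let $Y$ be the space of tuples $(C,p_1,\dots,p_g)$, where $C\in\mc D^\circ$ and the $p_i$ are smooth points of $C$ with $\det(\eta_j(p_i))\ne0$. The Abel--Jacobi map from $Y$ dominates a torsor $\mc J_g$ of line bundles of degree $g$. There is also the evaluation map $Y\to S^g$. Up to sign, both maps have Jacobian determinant $\det(\eta_j(p_i))$. So both are \'etale, and on $Y$ we have
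\begin{equation}\label{beauville}
\omega_{\mc J_g}=\pm\,p_1^*\sigma_S\wedge\dots\wedge p_g^*\sigma_S .
\end{equation}

\subsection{Fourier--Mukai transforms}

\begin{proposition}\label{prop_FM}
Assume \eqref{hyp}. There are an abelian surface $S$ isogenous to $A$, a Brauer class $\alpha$ on $S$, an ample class $c$ with $c^2=2n$, and a torsor $\mc J\to\mc D^\circ$ of $\alpha$-twisted line bundles with the following property. A covariant or contravariant equivalence $D^b(A)\to D^b(S,\alpha)$ induces a birational map $\mc M_v(A)\dashrightarrow\mc J$, which identifies $\omega$ with a constant multiple of $\omega_{\mc J}$.
\end{proposition}

\begin{proof}
The vector $\exp((\xi+D)/r)$ is isotropic and orthogonal to $v$ for the Mukai pairing. Let $w$ be its primitive integral multiple. The moduli space $S$ of simple semi-homogeneous sheaves with Chern character $w$ is an abelian surface isogenous to $A$. A twisted universal sheaf gives an equivalence $D^b(A)\simeq D^b(S,\alpha)$ sending $w$ to the class of a point. It sends $v$ to a vector $v'$ of rank zero whose first Chern class $c$ satisfies $c^2=2n$. After a shift, $c$ is ample.

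For a fixed vector, generic Gieseker stability on $A$ and generic twisted Gieseker stability on $(S,\alpha)$ are given by Bridgeland stability conditions, and these lie in the same connected component \cite{Bri,HMS,MYY14}. The wall-crossing is described in \cite{MYY18,Yos16}. A dense open set of stable objects remains stable across a wall, unless the wall is defined by an isotropic vector $u$ with $\langle u,v\rangle=1$. In that case a contravariant autoequivalence exchanges the moduli spaces on the two sides. Thus $\mc M_v(A)$ is birational to the moduli space of stable twisted sheaves with vector $v'$. Over $\mc D^\circ$ these are the twisted line bundles of a fixed degree. On a reducible curve they have a fixed multidegree, because generic stability selects exactly one multidegree on a curve of compact type. They form the torsor $\mc J$.

Mukai's form is the Serre duality pairing on $\Ext^1$, which equivalences preserve up to a constant. For a line bundle $L$ on $C$ there is an exact sequence
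\[
0\to H^1(C,\mc O_C)\to\Ext^1_S(L,L)\to H^0(C,N_{C/S})\to0 .
\]
The first term is Lagrangian, and its pairing with the last is Serre duality on $C$ \cite{Muk,Bea}. The twist cancels in the local $\Ext$-sheaves, so it plays no role here. Hence the top power of Mukai's form is a constant multiple of \eqref{volform}.
\end{proof}

We fix such a transform. Any primitive isotropic vector $w$ orthogonal to $v$ would serve equally well.

\begin{example}\label{ex_product}
Let $A=X_1\times X_2$ be a product of Tate curves, polarized so that the fibers of $A\to X_1$ have sufficiently small degree. Let $k$ be the degree of $\xi$ on a fiber, and let $w$ be the class of a stable bundle of slope $k/r$ on a fiber. Then $S\cong A$ and $\alpha=0$. The spectral curve of a general sheaf $E$ meets the fiber over a general $x\in X_1$ in the divisor
\[
[E|_{\{x\}\times X_2}]\in M_{r,k}(X_2)\cong\Sym^{\gcd(r,k)}X_2 .
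\]
So the fibers of its tropicalization over the circle $\Gamma_{X_1}$ are the tropical bundles that \cite[Theorem D]{GUZ} attaches to the restrictions of $E$.
\end{example}

\section{The process of tropicalization}

\subsection{Non-degenerate curves}
Write $S^{\an}=T^{\an}/\Lambda$, where $T$ is a torus with character lattice $M$ and coordinates $z_1,z_2$. Put $B=N_\RR/\Lambda$ and $\sigma_S=\dlog z_1\wedge\dlog z_2$. The class $c$ gives a polarization $c\colon\Lambda\to M$ of index $n$. Curves of class $c$ are cut out by theta functions
\begin{equation}\label{theta}
f=\sum_{m\in M}a_mz^m,\qquad a_{m+c(\lambda)}=\varrho(\lambda)\,\lambda^m a_m ,
\end{equation}
where the factor $\varrho$ ranges over a torsor under $\Hom(\Lambda,\mathbb G_m)$ \cite{BoL,FC}. The curve determines $f$ up to a monomial factor. Its tropicalization $\Gamma$ is given by the convex hull $h$ of $m\mapsto\val(a_m)$.

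Let $C$ be such a curve over a complete algebraically closed extension of $K$. For each polygon $P$ of $\mc P_h$, the initial form $f_P$ defines a curve $C_P$ in a torus over the residue field. For each side $[m,m+ku]$, with $u$ primitive, we have the \emph{side polynomial} $\sum_{i=0}^ka_{m+iu}Z^i$. Its roots all have the same absolute value. Suppose that they have distinct reductions after rescaling. By Hensel's lemma, the part of $C^{\an}$ over the dual open edge of $\Gamma$ then consists of $k$ open annuli, one for each root $\zeta$. On this annulus $|z^u/\zeta-1|<1$, and $z^{u'}$ is a coordinate if $u,u'$ is a basis of $M$. These annuli are the edges of $\tGa$. The corresponding reduction of $C$ is obtained by gluing the toric closures of the $C_P$ along their boundary points.

\begin{definition}\label{def_nd}
The curve $C$ is \emph{non-degenerate} if the roots of each side polynomial have distinct reductions, each $C_P$ is nodal, and each node of $C_P$ disconnects the reduction of $C$.
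\end{definition}

Let $\mc J^{\nd}\subset\mc J^{\an}$ be the set of points whose curve is non-degenerate. We define $\mc M_v(A)^{\nd}$ as its intersection with the open subset that $\mc J$ and $\mc M_v(A)$ have in common.

The reduction of a non-degenerate curve is semistable, and $\tGa$ arises from its skeleton by contracting bridges; see \cite{BPR} for this dictionary. Contracting bridges does not change the Picard group of a metric graph. So pushing divisors forward defines $\trop\colon\Pic(C)\to\Pic(\tGa)$. By the theorem of Baker and Rabinoff \cite{BR}, applied to each component of $C$, this map identifies the canonical skeleton of the Jacobian of $C$ with $\Pic_0(\tGa)$.

\subsection{Twisted line bundles}\label{sec_twist}
If $\alpha=0$ we set $\trop(C,L)=(\Gamma,\trop L)$. In general, lift $\alpha$ to $H^2(S,\mu_q)$ for some $q$, and identify $\mu_q$ with $\ZZ/q$. The group $H^1(S,\ZZ/q)$ is generated by $H^1(B,\ZZ/q)$ and two classes $\kappa_1,\kappa_2$ that pull back to the Kummer classes of $z_1,z_2$. Hence
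\begin{equation}\label{alpha}
\alpha=j\,\kappa_1\cup\kappa_2+\sum_i\tau_i\cup\kappa_i',\qquad j\in\ZZ/q,\quad \tau_i\in H^1(B,\ZZ),\quad\kappa_i'\in H^1(S,\mu_q).
\end{equation}
Let $e$ be the order of $j$. Every torsion line bundle on $S$ comes from $H^1(B,K^*)$. So the Brauer class $e\alpha$ is the pullback of a class in $H^2(B,K^*)$. We fix a \v Cech cocycle $\beta$ on $B$ and an identification of the two gerbes. We also fix smooth functions $\varphi_{ik}$ and smooth $1$-forms $\vartheta_i$ with $\val\beta=\delta\varphi$ and $d\varphi_{ik}=\vartheta_k-\vartheta_i$.

Choose an open set $U\subsetneq B$ containing $\Gamma$ and a trivialization $\beta=\delta\nu$ on $U$. This turns $L^{\otimes e}$ into an ordinary line bundle $L_\nu$ on $C$. Its degree $d$ is constant on $\mc J$. Writing $\varphi-\val\nu=\delta\psi$, we obtain a $1$-form $\vartheta_\nu=\vartheta_i-d\psi_i$ on $U$, unique up to an exact form. Its periods define a class in $H^1(\tGa,\RR)$, and hence a class $[\vartheta_\nu]\in\Pic_0(\tGa)$. If $\nu$ is changed by an element of $H^1(U,K^*)$, then both $\trop(L_\nu)$ and $[\vartheta_\nu]$ change by its valuation, up to a universal sign. We choose the sign in
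\[
\trop(C,L)=\big(\Gamma,\ \trop(L_\nu)\pm[\vartheta_\nu]\big)
\]
so that the result is independent of $U$ and $\nu$. Tensoring $L$ with a line bundle $L_0$ of degree zero adds $e\trop(L_0)$.

\subsection{Continuity}

\begin{proposition}\label{prop_cont}
The map $\trop\colon\mc J^{\nd}\to\mc M^{\trop}_{c,d}(B)$ is continuous.
\end{proposition}

\begin{proof}
The question is local, so we fix $U$ and $\nu$. As $L\mapsto L_\nu$ is analytic, we may work with ordinary line bundles and a fixed correction term $[\vartheta]$. For sufficiently many points, the map $(C,p_1,p_2,\dots)\mapsto\mc O_C(\sum\pm p_i)$ is already surjective on its smooth locus. Smooth morphisms are open on analytifications, so we may work with pointed curves.

Let $(C,p_i)$ tend to $(C_0,p_{i,0})$. Then $h\to h_0$, and $\mc P_h$ eventually refines $\mc P_{h_0}$. Call an edge of $\tGa$ \emph{long} if its segment lies in a side of $\mc P_{h_0}$. A side of length $k$ carries $k$ long edges, which converge in $B$ to the dual edge of $\Gamma_0$. The other edges shrink to vertices. The images of the $p_i$ in $B$ converge as well.

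Consider the marked points whose limit lies in the open edge dual to a given side $[m,m+ku]$ of $\mc P_{h_0}$. Let $\zeta_1,\dots,\zeta_k$ be the roots of $\sum_la_{m+lu}Z^l$, formed with the coefficients of $C$. They index the long edges, and non-degeneracy gives $|\zeta_l-\zeta_{l'}|=\max(|\zeta_l|,|\zeta_{l'}|)$ for $l\ne l'$. At our marked points, the terms of $f$ outside the side are smaller than the largest term by a fixed factor $\varepsilon<1$. Therefore
\[
\prod_{l=1}^k\frac{|z^u(p_i)-\zeta_l|}{\max(|z^u(p_i)|,|\zeta_l|)}\le\varepsilon ,
\]
and at most one factor differs from $1$. So the continuous function $|z^u(p_i)/z^u(p_{i'})-1|$ is at most $\varepsilon$ if the two points lie over the same long edge, and at least $1$ otherwise. Hence we can eventually match the long edges with the edges of $\tGa_0$ in such a way that all marked points converge.

The slopes of the function $F$ with $\divi(F)=d\mu-\sum\pm p_i$ are bounded by the total variation of this divisor. The divisor $\mu$ is additive under contraction of edges. So every limit of the slopes on the long edges solves the corresponding equation on $\tGa_0$, which has a unique solution. Thus the phases on the long edges converge.

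The class $[\vartheta]$ is treated in the same way. Up to sign its phases are $\overline\vartheta-dG$, where $\overline\vartheta$ is the mean value of $\vartheta$ on each edge, and $G$ is the edgewise linear function for which $\overline\vartheta-dG$ is a cycle. Since $\overline\vartheta$ is bounded, so are the slopes of $G$, and the same limit argument applies.
\end{proof}

\section{The essential skeleton}

\subsection{The norm of a volume form}
We use Temkin's K\"ahler seminorm $\|\cdot\|$ on top-degree forms \cite{Tem}. It is upper semicontinuous. In residue characteristic zero it is preserved by \'etale pullback and by algebraic extension of the ground field, and over a discretely valued field it recovers the weight function of \cite{MN}. The essential skeleton is the set of points over the generic point at which $\|\omega\|$ is maximal. It is a birational invariant, so $\Sk(\mc M_v(A))=\Sk(\mc J)$.

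We call invertible functions $x_1,\dots,x_k$ \emph{independent} at a point if $|\sum c_Ix^I|=\max|c_Ix^I|$ there for all Laurent polynomials over the ground field. Equivalently, their graded reductions are algebraically independent. On a smooth space of dimension $k$ we have
\begin{equation}\label{norm}
\|\dlog x_1\wedge\dots\wedge\dlog x_k\|\le1,\quad\text{with equality exactly where the $x_i$ are independent.}
\end{equation}
The inequality holds by definition, and equality at independent points is the formula for monomial points in \cite[Section 8]{Tem}. If the reductions are dependent, lift a relation of minimal degree to a polynomial $G$. Then $|G|<|x_i\partial_iG|$ for some $i$. Replacing $\dlog x_i$ by $dG/(x_i\partial_iG)$ gives strict inequality.

It follows that an invariant volume form on a torsor under an abelian variety has maximal norm exactly on the canonical skeleton of \cite[Section 6.5]{Ber}. Indeed, on the Raynaud extension one applies \eqref{norm} to the torus coordinates together with \'etale unit coordinates on the abelian part.

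\subsection{Monomial curves}
Choose a basis $\lambda_1,\lambda_2$ of $\Lambda$ and representatives $m_0,\dots,m_{n-1}$ of $M/c(\Lambda)$. By \eqref{theta}, the $g$ functions
\[
(x_1,\dots,x_g)=\big(\varrho(\lambda_1),\varrho(\lambda_2),a_{m_1}/a_{m_0},\dots,a_{m_{n-1}}/a_{m_0}\big)
\]
are local analytic coordinates on $\mc D$. Each $a_m/a_{m_0}$ is a constant times a monomial in them. For $\Gamma\in\mc D^{\trop}$ with convex height function $h$, let $s(\Gamma)\in\mc D^{\an}$ be the point at which the $x_j$ are independent and $\val(a_m/a_{m_0})=h(m)-h(m_0)$ for all $m$. The map $s$ is continuous, and its image lies over the generic point of $\mc D$.

The roots of the side polynomials give a second system of coordinates. On one side $[m,m+ku]$ in each congruence class, order the roots $\zeta_1,\dots,\zeta_k$ and put
\begin{equation}\label{newcoord}
a'_{m+iu}=a_m/\big((-\zeta_1)\cdots(-\zeta_i)\big).
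\end{equation}
Extend this by \eqref{theta}, and put $a'=a$ elsewhere. Note that $a'=a$ at the vertices. The interior lattice points of the chosen sides are pairwise incongruent and are not congruent to vertices. So we obtain a $W_\Gamma$-cover with coordinates $x'_1,\dots,x'_g$, on which $W_\Gamma$ acts by monomial substitutions. Let $s'(\Gamma)$ be its point at which the $x_j'$ are independent and $\val a'_m=h(m)$, up to a common constant. This point is fixed by $W_\Gamma$. It lies over $s(\Gamma)$, because the reductions of the $x'_j$ are algebraic over those of the $x_j$. Thus
\begin{equation}\label{monodromy}
\mc H(s'(\Gamma))/\mc H(s(\Gamma))\text{ is Galois with group }W_\Gamma .
\end{equation}
Moreover, the ratio of two different roots of a side polynomial has transcendental reduction over the residue field of $K$.

\begin{lemma}\label{lem_nd}
The curve at $s(\Gamma)$ is non-degenerate.
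\end{lemma}

\begin{proof}
We have just seen that the roots have distinct reductions. To study $C_P$, we may enlarge $K$ so that its value group is $\RR$. Then $C_P$ is the generic member of a linear system with one generator for each congruence class meeting $P$. If some lattice point of $P$ is congruent to no other lattice point of $P$, then one generator is a monomial. In that case there are no base points in the torus, and $C_P$ is smooth by Bertini's theorem.

Otherwise $P$ has no interior lattice points, and each side of $P$ of length at least two is congruent to another side of $P$. A lattice polygon without interior lattice points is twice a unimodular triangle or has width one \cite{Rab}. So $P$ is a unimodular triangle, in which case $C_P$ is smooth, or $P=[0,k]\times[0,1]$ in suitable coordinates. In the latter case we may assume that $(0,1)=c(\lambda)$ for some $\lambda$, unless $k=1$ and only diagonally opposite vertices are congruent. In this exceptional case $C_P$ is a generic member of a pencil spanned by $1+\gamma z_1z_2$ and $z_1+\gamma'z_2$, so it is smooth.

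If $(0,1)=c(\lambda)$, then \eqref{theta} gives $f_P=p(z_1)+\gamma z_2\,p(\gamma'z_1)$. Here $p$ is the reduced side polynomial, and $\gamma'$ is the reduction of $z_1(\lambda)\in K$. If $\gamma'\ne1$, then $p(z_1)$ and $p(\gamma'z_1)$ have no common root, since ratios of roots are transcendental. So $C_P$ is smooth. If $\gamma'=1$, then $C_P$ consists of one horizontal and $k$ vertical lines. Translation by $\lambda$ glues the two ends of each vertical line to each other, so every node of $C_P$ disconnects the reduction.
\end{proof}

\begin{proposition}\label{prop_skeleton}
The essential skeleton of $\mc J$ is the union of the canonical skeletons of the fibers $\mc J_{s(\Gamma)}$ for $\Gamma\in\mc D^{\trop}$. It is compact.
\end{proposition}

\begin{proof}
Any two torsors become isomorphic \'etale locally on $\mc D^\circ$, compatibly with their volume forms and with the skeletons of their fibers. So we may take $\mc J=\mc J_g$. By \eqref{beauville} and \eqref{norm}, we have $\|\omega_{\mc J}\|\le1$ on $Y$. Equality holds exactly where the $2g$ coordinates of $p_1,\dots,p_g$ are independent.

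Suppose that they are independent. Let $h$ be the convex height function of the curve, and choose $m_0$ to be a vertex of $\mc P_h$. Initial forms of $f$ only involve coefficients with $\val(a_m)=h(m)$. Let $k_0$ be the graded field generated by the reductions of $\varrho(\lambda_1)$, $\varrho(\lambda_2)$, and those $a_{m_i}/a_{m_0}$ with $\val(a_{m_i})=h(m_i)$. The reduction of each $p_i$ is a zero of an initial form of $f$, so it has transcendence degree at most one over $k_0$. Hence $k_0$ has transcendence degree at least $2g-g=g$. This forces all $g$ coordinates $x_j$ to occur and to be independent. So the curve is $s(\Gamma)$.

Conversely, fix $\Gamma$. We show that the value $1$ is attained over $s(\Gamma)$. Normalize $a_{m_0}=1$, and let $\gamma_j(m)$ be the exponent of $x_j$ in $a_m$. Then $\eta_j$ is, up to sign, the residue along $C$ of
\[
f^{-1}\Big(\sum_m\gamma_j(m)a_mz^m\Big)\,\sigma_S .
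\]
Since $f_P$ is square-free, $\eta_j$ has a reduction on each $C_P$. Suppose that a linear combination of these reductions vanishes on all $C_P$, and let $\gamma$ be the same combination of the $\gamma_j$. Multiplying the coefficients of $f_P$ by $\gamma(m)$ then gives a polynomial divisible by $f_P$ and supported in $P$. It is thus a constant multiple of $f_P$. All lattice points of $P$ occur in $f_P$, so $\gamma$ is constant on $P\cap M$. Therefore $\gamma$ is constant on $M$, hence zero, and the combination is trivial.

So there are $g$ components of the curves $C_P$, with repetitions allowed, on whose product the reduction of $\det(\eta_j(p_i))$ is non-zero. Take the point of $Y^{\an}$ over $s(\Gamma)$ that reduces to the generic point of this product. Let $y_i$ be a coordinate of $p_i$ that is non-constant on the $i$-th component. The functions $x_j$ and $y_i$ are independent there, and $\omega_{\mc J}$ is a function of absolute value one times $\bigwedge\dlog x_j\wedge\bigwedge\dlog y_i$. So its norm is $1$.

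Finally, on the fiber over $s(\Gamma)$, formula \eqref{volform} shows that $\|\omega_{\mc J}\|$ is at most the norm of $\eta_1\wedge\dots\wedge\eta_g$ relative to $\mc H(s(\Gamma))$. At a point of the canonical skeleton of the fiber, the $x_j$ extend to $2g$ independent functions, so the two norms agree by \eqref{norm}. The maximum on this fiber is therefore attained exactly on its canonical skeleton. Compactness follows from upper semicontinuity, since $s(\mc D^{\trop})$ is compact and $\mc J\to\mc D^\circ$ is proper.
\end{proof}

\subsection{The Galois action}
Fix $\Gamma$, and let $\mc G$ be the absolute Galois group of $\mc H(s(\Gamma))$. Let $\Sigma$ be the canonical skeleton of the geometric fiber of $\mc J$ over $s(\Gamma)$. It is a torsor under $\Pic_0(\tGa)$, and the fiber of $\Sk(\mc J)$ over $s(\Gamma)$ is $\Sigma/\mc G$. The next lemma is only needed when $e>1$.

\begin{lemma}\label{lem_galois}
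Every translation of $\Sigma$ by an $e$-torsion point of $\Pic_0(\tGa)$ is induced by an element of $\mc G$.
\end{lemma}

\begin{proof}
Let $\mc G'\subset\mc G$ be the absolute Galois group of $\mc H(s'(\Gamma))$. It acts trivially on $\tGa$. For $\gamma\in\mc G'$ and $x\in\mc H(s'(\Gamma))^*$, write $(\gamma,x)\in\ZZ/q$ for the Kummer pairing.

Consider the annulus of an oriented edge $\epsilon$, with segment direction $u$ and root $\zeta$. Extend $u$ to a positive basis $u,u'$. The classes $\tau_i$ in \eqref{alpha} vanish on the annulus, and $z^u/\zeta$ is a $q$-th power there. So $\alpha$ restricts to $j$ times the cup product of the Kummer classes of $\zeta$ and $z^{u'}$. The trivializations of this $\mu_q$-gerbe on the geometric annulus form a torsor under the group $\ZZ/q$ generated by the Kummer class of $z^{u'}$. By the formula for $\alpha$, an element $\gamma$ translates this torsor by $\pm j(\gamma,\zeta)$.

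Let $L$ be a twisted line bundle on the geometric curve. Then $L^{\otimes q}$ is an ordinary line bundle. A trivialization $\tau$ makes $L$ a $q$-th root of it on the annulus. This singles out a class $\theta_\epsilon(L,\tau)\in\RR/\ZZ$ whose $q$-th multiple is the phase of $L^{\otimes q}$. Tensoring $L$ with a line bundle of degree zero adds the phase of that line bundle, and changing $\tau$ by the generator adds $\pm1/q$. By transport of structure, $\theta_\epsilon(\gamma L,\gamma\tau)=\theta_\epsilon(L,\tau)$. So $\gamma$ acts on $\Sigma$ as the translation with phases $\pm j(\gamma,\zeta)/q$, with a sign independent of $\epsilon$.

By \eqref{newcoord}, these phases are $\pm\delta\ell$, where $\ell(m)=j(\gamma,a'_m/a'_{m_0})/q$. The $x'_i$ are independent, so their Kummer pairings with $\gamma$ can be prescribed freely. Hence every quasi-periodic function $\ell$ with values in $\frac1e\ZZ/\ZZ$ occurs, up to a constant. By Lemma~\ref{lem_phases}, these give all $e$-torsion points.
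\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop_skeleton} and Lemma~\ref{lem_nd}, the skeleton lies in the non-degenerate locus. Fix $\Gamma$. Tropicalization gives a $\mc G$-equivariant map $\Sigma\to\Pic_d(\tGa)$. By Section~\ref{sec_twist} it is a map of torsors over multiplication by $e$, so it is the quotient by the $e$-torsion. By \eqref{monodromy}, the group $\mc G$ acts on the target through the full group $W_\Gamma$. Together with Lemma~\ref{lem_galois}, this shows that
\[
\Sigma/\mc G\longrightarrow\Pic_d(\tGa)/W_\Gamma
\]
is bijective. So $\trop$ is a bijection from the compact space $\Sk(\mc J)$ to the Hausdorff space $\mc M^{\trop}_{c,d}(B)$. It is continuous by Proposition~\ref{prop_cont}, hence a homeomorphism.
\end{proof}

\section{The case of an arbitrary abelian surface}

We now prove Theorem~\ref{thmC}. We deform $A$ without changing its tropicalization, and use the growth of the volume to show that the skeleton cannot jump. As before $g=n+1$, so the moduli spaces have dimension $2g$. For the singularities of pairs we refer to \cite{Kol13}.

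\subsection{The family}
After tensoring with a power of the polarization, we may assume that $\xi$ is ample. Let $V^\circ$ be a connected fine moduli space of complex abelian surfaces with a polarization of the type of $\xi$ and a level structure. The valuations of the periods of $A$ span a rational ray $\RR_{>0}Q$ in the cone of positive definite forms at a zero-dimensional cusp. Adding the toroidal boundary stratum of this ray gives a smooth threefold $V=V^\circ\sqcup V_\infty$, where $V_\infty$ is a smooth connected divisor \cite{FC}.

By a \emph{transversal} we mean a smooth branch of an algebraic curve meeting $V_\infty$ transversally. All transversals define abelian surfaces with the same tropicalization. In the Siegel coordinates of the cusp, the period matrices $\tau Q$, with $\tau$ in the upper half-plane, form a modular curve. Its abelian surfaces are isogenous to squares of elliptic curves. Raising the level makes the ramification along $V_\infty$ as divisible as we like. So we may assume that this modular curve and the curve defining $A$ both lift to transversals. We let $A_0$ be the surface given by the former.

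It suffices to show that the homeomorphism type of the skeleton attached to a transversal depends only on its point in $V_\infty$, and is locally constant there. We may therefore shrink $V$. We choose an equation $t$ for $V_\infty$ and a generator $\sigma_A$ of the extended Hodge line bundle.

The relative moduli space of simple sheaves with Chern character $v$ is a smooth algebraic space over $V^\circ$, and $\sigma_A$ defines a relative volume form $\omega$ on it \cite{Muk}. Let $\mc S$ be the connected component that contains the stable sheaves on the generic fiber.

For every $b\in V^\circ$, the fiber $\mc S_b$ contains the stable locus of $\mc M_v(A_b)$, for any polarization. To see this, deform a stable sheaf to a surface of Picard rank one. A destabilizing subsheaf there has first Chern class proportional to $\xi$. So its specialization destabilizes the original sheaf for every polarization, which is impossible.

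\begin{lemma}\label{lem_volume}
There is a constant $C>0$ such that
\[
I(b):=\int_{\mc M_v(A_b)}|\omega|^2\ \le\ C\Big(\int_{A_b}|\sigma_A|^2\Big)^{g}
\]
for all $b\in V^\circ$, with equality on a dense Zariski open set. As $b\to o\in V_\infty$, the right-hand side is asymptotic to $k(o)\,\big|\log|t|\big|^{2g}$, where $k$ is positive and continuous.
\end{lemma}

\begin{proof}
Up to a constant, Mukai's form is the image of $\sigma_A$ under the correspondence given by $\mathrm{ch}_2$ of a quasi-universal sheaf \cite[Chapter 10]{HL}. Over a dense open subset of $V^\circ$, choose a simultaneous resolution of the moduli spaces and extend this cycle to a correspondence $Z$. The polynomial $x\mapsto\int(Z_*x)^{2g}$ on $\xi^\perp\subset H^2(A_b,\RR)$ is invariant under monodromy. The monodromy group is Zariski dense in the special orthogonal group, so this polynomial is a constant times $(x^2)^g$. Taking $x=\sigma_A+\overline\sigma_A$ gives the equality.

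For arbitrary $b$, every compact subset of the stable locus extends to the nearby fibers of $\mc S$, by smoothness. It does so injectively, since the vanishing of $\Hom$ between non-isomorphic stable sheaves is an open condition. This gives the inequality. The last claim holds because $\int|\sigma_A|^2$ is a positive continuous multiple of the determinant of the imaginary part of the period matrix.
\end{proof}

\subsection{A minimal model}

\begin{lemma}\label{lem_model}
After raising the level, there is a projective morphism $\mc X\to V$, birational to $\mc S$, with the following properties.
\begin{enumerate}[(i)]
\item The variety $\mc X$ is $\QQ$-factorial, $\omega$ trivializes $K_{\mc X/V}$, and $(\mc X,\divi t)$ is dlt.
\item The pair $(\mc X,\divi(ts_1s_2))$ is lc for all local coordinates $t,s_1,s_2$. The morphism is flat with semi-log canonical fibers.
\item For $b\in V^\circ$, the fiber $\mc X_b$ is klt and birational to $\mc M_v(A_b)$.
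\end{enumerate}
\end{lemma}

\begin{proof}
By semistable reduction \cite{KKMS}, after raising the level there is a smooth model, projective over $V$, that is semistable over the generic point of $V_\infty$. Its general fiber has a good minimal model, being birational to a variety with canonical singularities and trivial canonical bundle. By \cite[Theorem 1.1]{HX}, the minimal model program over $V$ ends with a model $\mc X$ on which $K_{\mc X}$ is relatively semiample.

Put $\Omega=\omega\wedge dt\wedge ds_1\wedge ds_2$. By Lemma~\ref{lem_volume} it is square-integrable locally over $V$, so it is regular. Over each prime divisor of $V$, some smooth model has a divisor of multiplicity one along which $\Omega$ does not vanish. Over $V^\circ$ such a divisor is supplied by $\mc S$. Over $V_\infty$ it exists in the semistable model, because $\Omega/t$ is not square-integrable. Hence every pluricanonical form on $\mc X$ is a power of $\Omega$ times a regular function on $V$. By semiampleness, $\Omega$ has no zeros on $\mc X$.

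For any local coordinates $u_0,u_1,u_2$ on $V$, with $u_0=t$ near $V_\infty$, and any $\varepsilon>0$, Lemma~\ref{lem_volume} shows that $|u_0u_1u_2|^{2\varepsilon-2}|\Omega|^2$ is locally integrable. So $(\mc X,\divi(u_0u_1u_2))$ is lc. By the criterion for local stability over a smooth base \cite[Chapter 4]{Kol23}, this gives (ii). It also shows that every lc center of $(\mc X,\divi t)$ dominates $V_\infty$. Over the generic point of $V_\infty$ this pair is dlt, since it arises from a semistable model by the minimal model program. This proves (i).

For (iii), restrict to a very general curve through $b$. The stable locus of $\mc M_v(A_b)$ defines an lc place of the pair formed by the total space and its fiber over $b$. Choose a dlt modification on which this place is a component of the fiber. If the fiber had another component, then $\omega$ would have a pole on a birational model of $\mc M_v(A_b)$. This is impossible, since $\mc M_v(A_b)$ has canonical singularities. So the fiber of the modification is irreducible, which gives (iii).
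\end{proof}

The same argument proves (iii) over the generic point of a transversal.

\subsection{Constancy of the skeleton}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\gamma$ be a transversal through $o\in V_\infty$. By Lemma~\ref{lem_model} and adjunction, $(\mc X_\gamma,\mc X_o)$ is an lc pair whose log canonical bundle is trivialized by $\omega\wedge\dlog t$. All its lc centers lie in $\mc X_o$. By \cite{BJ}, applied to a log resolution, the quotient $I/\big|\log|t|\big|^{2g}$ converges along $\gamma$. Its limit is a sum of positive contributions, one for each zero-dimensional lc center. At a point where $t$ is a product of $2g+1$ local coordinates, the contribution is a universal constant times $|\operatorname{Res}\omega|^2$.

For a general transversal, the lc centers are the components of the fibers of the strata of $(\mc X,\divi t)$, and the limit is $k(o)>0$. So there are strata of relative dimension zero over $V_\infty$. Let $Z$ be their union. By Lemma~\ref{lem_model}(ii) and adjunction, every stratum is flat over $V_\infty$ with reduced fibers. In particular, $Z\to V_\infty$ is finite \'etale.

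We claim that $(\mc X,\divi(ts_1s_2))$ has simple normal crossings at each point $z\in Z_o$, where $s_1,s_2$ vanish at $o$. The $2g+1$ components of $\divi t$ through $z$ and the two divisors $\divi s_i$ are $\QQ$-Cartier, and their number is $\dim\mc X$. So the pair is locally the quotient of a normal crossing pair by a finite diagonal group without reflections \cite[Proposition 34]{dFKX}. As the $\divi s_i$ are Cartier, this group acts trivially on the corresponding two coordinates. It therefore fixes $Z$ pointwise. But $\mc X$ is smooth at the generic points of $Z$, so the group is trivial. This proves the claim.

The total contribution of the points of $Z_o$ is thus a continuous function of $o$. It equals $k(o)$ for general $o$, and hence for all $o$. By the inequality in Lemma~\ref{lem_volume}, there can be no further contribution. So for \emph{every} transversal, the zero-dimensional lc centers of $(\mc X_\gamma,\mc X_o)$ are exactly the points of $Z_o$.

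All minimal lc centers of this pair have the same dimension, and intersections of lc centers are unions of lc centers \cite[Section 4.4]{Kol13}. Hence every lc center contains a point of $Z_o$, where the pair has simple normal crossings. It follows that the pair is dlt, and that its strata are the irreducible components of the fibers over $o$ of the strata of $(\mc X,\divi t)$. Two components of the same such fiber are disjoint. Otherwise they would meet in a point of $Z_o$, where that fiber is smooth. Since the strata are proper and flat over $V_\infty$ with reduced fibers, their Stein factorizations are \'etale. So the dual complex of $\mc X_o$ is locally constant in $o$.

The dual complex of this dlt pair is the essential skeleton of the generic fiber over $\CC(\!(t)\!)$ \cite{NX}. As $\mc X_o$ is reduced, it does not change on passing to $K$. Since $V_\infty$ is connected, Lemma~\ref{lem_model}(iii) gives $\Sk(\mc M_v(A))\cong\Sk(\mc M_v(A_0))$. The surface $A_0$ is not simple, so Theorems~\ref{thmB} and~\ref{thmA} give the remaining assertions.
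\end{proof}

\end{document}
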